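\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Small eigenvalues of surfaces with many cusps via Ford domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Hide and Thomas: on a hyperbolic surface with $n$ cusps and genus $g<an$, the Laplacian has at least $b(2g+n-2)$ eigenvalues below $\frac14$, where $b>0$ depends only on $a$. The proof applies the min-max principle to one explicit function of the height at each of many cusps. It also gives an explicit value of $b$.
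\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, $X$ is a complete, connected, orientable hyperbolic surface of finite area, with genus $g$ and $n$ cusps. Below $\frac14$, the spectrum of its Laplacian is a finite set of eigenvalues of finite multiplicity. These are the \emph{small eigenvalues} of $X$. We count them with multiplicity and include $0$. Otal and Rosas bounded their number from above in terms of the topology.

\begin{thm}[\cite{OR}]\label{thm:OR}
The number of small eigenvalues of $X$ does not exceed $2g+n-2$.
\end{thm}

Hide and Thomas showed that this bound has the correct order for every surface on which the cusps make up a definite share of the topology.

\begin{thm}[{\cite[Theorem 1.3]{HT}}]\label{thm:main}
For every $a>0$ there is a constant $b>0$ with the following property. Whenever $g<an$, the number of small eigenvalues of $X$ is at least $b(2g+n-2)$.
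\end{thm}

We give a new and much shorter proof of Theorem \ref{thm:main}. It yields the following effective version.

\begin{thm}\label{thm:effective}
Suppose that $n\geqslant1$ and $T\geqslant128\left(\Vol(X)/n\right)^{2}$. Then $X$ has at least $\frac{n}{4}e^{-2T}$ eigenvalues in $\left[0,\frac14-\frac{3}{T^{2}}\right]$.
\end{thm}

In Theorem \ref{thm:main} one can therefore take
\begin{equation}\label{eq:b}
b=\frac{\exp\left(-1024\pi^{2}(2a+1)^{2}\right)}{4(2a+1)}.
\end{equation}
Theorem \ref{thm:effective} also applies beyond the linear range. If $n\to\infty$ and $g=o(n\sqrt{\log n})$, it gives at least $n^{1-o(1)}$ small eigenvalues.

\subsection{Related work}

Surfaces with many small eigenvalues were constructed by Randol \cite{Ra} and Buser \cite{Bu77}, and Theorem \ref{thm:OR} was extended to surfaces of finite type in \cite{BMM}. Zograf \cite{Zo} proved that a non-zero small eigenvalue exists as soon as $n$ exceeds a fixed multiple of $g+1$. For random punctured spheres, many small eigenvalues were found in \cite{HTrandom} by using test functions with disjoint supports, in the manner of \cite[Theorem 8.1.3]{Bu10}.

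The closest work to ours is \cite{HT}, which contains the only earlier proof of Theorem \ref{thm:main} that we know. That proof finds many embedded pairs of pants with a cusp, bounds their critical exponents away from $\frac12$ by compactness, and counts their closed geodesics with a uniform version of Naud's prime geodesic theorem. The count is inserted in Selberg's trace formula, which requires estimates for the scattering determinant. Short geodesics are treated by pinching them and comparing spectra through bi-Lipschitz maps. We use none of these steps. We do keep two ideas from the proof of \cite[Lemma 2.1]{HT}: comparing areas to force horoballs to overlap, and selecting well-separated cusps greedily.

Our other ingredients have classical sources. Proposition \ref{prop:test} can be viewed as a quantitative and localised spectral form of Beardon's theorem \cite{Be} that a non-elementary Fuchsian group with a parabolic element has critical exponent greater than $\frac12$. The substitution $u=\sqrt{y}\,\phi$ in its proof is the usual one for Hardy's inequality. It appears in the treatment of cusps by Lax and Phillips \cite{LP}, and Phillips and Sarnak \cite{PS} studied the bottom of the spectrum by variational arguments on fundamental domains. The estimates for matrix entries in Section \ref{sec:geom}, including the spacing argument of Lemma \ref{lem:overlap}, are of a standard kind; compare \cite[Section 2.6]{Iw}.

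\subsection{A word on the proof}

Fix a cusp, place it at $\infty$, and let $Y(z)$ be the greatest height in the orbit of $z$. The function $\sqrt{Y}$ on $X$ is borderline for our problem, since $|\nabla\sqrt{Y}|^{2}=\frac14Y$ almost everywhere. We cut it off slowly, over the range $|\log Y|\leqslant T$, to get a function $f$, and compute $\int_X\left(|\nabla f|^{2}-\frac14f^{2}\right)$ along the vertical lines of the Ford domain. The cut-off costs at most $2/T$. The floor of the Ford domain gives a negative boundary term, whose size is at least a constant times the radius of an isometric circle. So one isometric circle of radius $32/T$ is enough to push the Rayleigh quotient of $f$ below $\frac14$.

When $g<an$, an area count provides such a circle at half of the cusps, with $T$ depending only on $a$. Each of the resulting supports meets a bounded number of the others. A fixed proportion of them are therefore pairwise disjoint, and min-max applies.

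It is shown in \cite[Remark 2.2]{HT} that the pairs of pants used there need not have a Dirichlet eigenvalue below $\frac14$. This is no obstacle here, because our functions are supported on large immersed horoballs and are not confined to pairs of pants.

\subsection{Notation}

Points of the upper half-plane $\HH$ are written $z=x+iy$, the area element is $\mathrm{d}\mu=y^{-2}\dd x\dd y$, and $\tau(z)=z+1$. If $M\in\mathrm{PSL}_{2}(\R)$ has bottom row $\pm(c,d)$, we put $c(M)=|c|$. When $c\neq0$, the \emph{isometric circle} of $M$ is $\{|cz+d|=1\}$. It has centre $-d/c$ and radius $1/c(M)$.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Cusps and horoballs}

Write $X=\Gamma\backslash\HH$ with $\Gamma<\mathrm{PSL}_{2}(\R)$ discrete and torsion-free, and assume $n\geqslant1$. For each cusp $\fa$, choose $\sigma_{\fa}\in\mathrm{PSL}_{2}(\R)$ such that $\sigma_{\fa}\infty$ represents $\fa$ and the stabiliser of $\infty$ in $\sigma_{\fa}^{-1}\Gamma\sigma_{\fa}$ is $\langle\tau\rangle$. Set
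\[
\Gamma_{\fa\fb}=\sigma_{\fa}^{-1}\Gamma\sigma_{\fb},\qquad\pi_{\fa}:\HH\to X,\quad\pi_{\fa}(z)=\Gamma\sigma_{\fa}z.
\]
Then $\pi_{\fa}(z)=\pi_{\fb}(w)$ if and only if $z=Mw$ for some $M\in\Gamma_{\fa\fb}$. Such an $M$ has $c(M)=0$ only when $\fa=\fb$ and $M\in\langle\tau\rangle$. The formula $\im Mw=\im w/|cw+d|^{2}$ gives
\begin{equation}\label{eq:heights}
c(M)^{2}\cdot\im w\cdot\im Mw\leqslant1.
\end{equation}
Multiplying matrices, we also see that for $M\in\Gamma_{\fa\fb}$,
\begin{equation}\label{eq:conj}
M\tau M^{-1}\in\Gamma_{\fa\fa}\qquad\text{and}\qquad c(M\tau M^{-1})=c(M)^{2}.
\end{equation}
Shimizu's lemma \cite{Sh} states that in a discrete subgroup of $\mathrm{PSL}_{2}(\R)$ containing $\tau$, every element has $c=0$ or $|c|\geqslant1$. Together with \eqref{eq:conj}, it shows that
\begin{equation}\label{eq:shimizu}
c(M)=0\quad\text{or}\quad c(M)\geqslant1\qquad\text{for all }M\in\Gamma_{\fa\fb}.
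\end{equation}

\subsection{Existence of many cusps with a large isometric circle}

Call a cusp $\fa$ \emph{$K$-tight} if some $M\in\Gamma_{\fa\fa}$ satisfies $0<c(M)\leqslant K$.

\begin{lem}\label{lem:tight}
Let $r=2\Vol(X)/n$. At least $n/2$ cusps are $r^{2}$-tight.
\end{lem}

\begin{proof}
Let $I$ be the set of cusps that are not $r^{2}$-tight, and let $S=\{0\leqslant x<1,\ y\geqslant1/r\}$, a strip of area $r$. Suppose that $\pi_{\fa}(z)=\pi_{\fb}(w)$ with $\fa,\fb\in I$ and $z,w\in S$. Then $z=Mw$ with $M\in\Gamma_{\fa\fb}$, and $c(M)\leqslant r$ by \eqref{eq:heights}. If $c(M)\neq0$, then \eqref{eq:conj} makes $\fa$ an $r^{2}$-tight cusp. Hence $c(M)=0$, so $\fa=\fb$ and $z=w$. The maps $\pi_{\fa}$ with $\fa\in I$ thus embed disjoint copies of $S$ in $X$. It follows that $|I|\,r\leqslant\Vol(X)$, that is, $|I|\leqslant n/2$.
\end{proof}

Next we bound the overlaps between the immersed horoballs
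\[
H_{\fa}(R)=\pi_{\fa}\left(\{y\geqslant1/R\}\right).
\]

\begin{lem}\label{lem:overlap}
For any cusp $\fa$ and any $R\geqslant1$, at most $R^{2}$ cusps $\fb\neq\fa$ satisfy $H_{\fb}(R)\cap H_{\fa}(R)\neq\emptyset$.
\end{lem}

\begin{proof}
For each such $\fb$, \eqref{eq:heights} provides an element of $\Gamma_{\fb\fa}$ whose bottom row $(c,d)$ has $0<c\leqslant R$. Choose one, and assign to $\fb$ the point $d/c\in\R/\Z$. Let $M\in\Gamma_{\fb\fa}$ and $M'\in\Gamma_{\fb'\fa}$ be the elements chosen for two distinct cusps $\fb,\fb'$. For every $m\in\Z$ we have $M\tau^{m}M'^{-1}\in\Gamma_{\fb\fb'}$, so \eqref{eq:shimizu} gives
\[
1\leqslant c\left(M\tau^{m}M'^{-1}\right)=cc'\left|\frac{d'}{c'}-\frac{d}{c}-m\right|\leqslant R^{2}\left|\frac{d'}{c'}-\frac{d}{c}-m\right|.
\]
The assigned points are therefore at least $R^{-2}$ apart on a circle of length $1$, and there are at most $R^{2}$ of them.
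\end{proof}

\subsection{The Ford domain}\label{sec:ford}

Fix a cusp $\fa$ and identify $X$ with $\Gamma_{\fa\fa}\backslash\HH$ through $\pi_{\fa}$. The \emph{height}
\[
Y(z)=\sup_{M\in\Gamma_{\fa\fa}}\im Mz
\]
is a function on $X$. By \eqref{eq:heights} and \eqref{eq:shimizu} we have $Y(z)\leqslant\max\{y,1/y\}$. Moreover $\log Y$ is $1$-Lipschitz for the hyperbolic metric, because each function $\log\im Mz$ is.

Let $\eta(x)$ be the supremum of the heights at which the isometric circles of $\Gamma_{\fa\fa}$ meet the vertical line over $x$, with $\eta(x)=0$ if none does. The function $\eta$ is $1$-periodic, and $0\leqslant\eta\leqslant1$ by \eqref{eq:shimizu}. We have $Y(z)=y$ exactly when $z$ lies inside no isometric circle, that is, when $y\geqslant\eta(x)$. The open set
\[
F=\{x+iy:0<x<1,\ y>\eta(x)\}
\]
is Ford's fundamental domain for $\Gamma_{\fa\fa}$; see \cite[Section 2.2]{Iw}. All we need is that $Y=y$ on $F$ and that almost every point of $X$ has exactly one lift in $F$. The latter holds because, by discreteness, each orbit has a highest point, and this point is unique modulo $\langle\tau\rangle$ unless it lies on one of the countably many isometric circles.

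\section{Analytic preliminaries}

\subsection{Min-max}

We use the min-max principle in the following standard form.

\begin{lem}\label{lem:minmax}
Let $\lambda<\frac14$. Suppose that $f_{1},\dots,f_{k}$ are non-zero Lipschitz functions on $X$ with pairwise disjoint compact supports, and that $\int_{X}|\nabla f_{j}|^{2}\dd\mu\leqslant\lambda\int_{X}f_{j}^{2}\dd\mu$ for each $j$. Then $X$ has at least $k$ eigenvalues in $[0,\lambda]$.
\end{lem}

\begin{proof}
The $f_{j}$ span a $k$-dimensional subspace of the form domain $H^{1}(X)$. As the supports are disjoint, every function in this subspace satisfies the same inequality. If there were fewer than $k$ eigenvalues in $[0,\lambda]$, some non-zero function in the subspace would be orthogonal to all of their eigenfunctions. Its spectral measure would be carried by $(\lambda,\infty)$, so its Rayleigh quotient would exceed $\lambda$, a contradiction.
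\end{proof}

\subsection{A test function at a tight cusp}

\begin{prop}\label{prop:test}
Let $T>0$ and let $\fa$ be a $\frac{T}{32}$-tight cusp. There is a non-zero Lipschitz function $f$ on $X$, with compact support contained in $H_{\fa}(e^{T})$, such that
\[
\int_{X}|\nabla f|^{2}\dd\mu\leqslant\left(\frac14-\frac{3}{T^{2}}\right)\int_{X}f^{2}\dd\mu.
\]
\end{prop}

\begin{proof}
With $Y$, $\eta$ and $F$ as in Section \ref{sec:ford}, define
\[
\phi(y)=\max\left\{0,\,1-\frac{|\log y|}{T}\right\},\qquad u(y)=\sqrt{y}\,\phi(y),\qquad f=u\circ Y,
\]
and put $\phi(0)=0$. The function $f$ is Lipschitz, being a Lipschitz function of $\log Y$. A point where $f\neq0$ has $e^{-T}<Y<e^{T}$, so it has a lift in the rectangle $[0,1]\times[e^{-T},e^{T}]$. Hence the support of $f$ is a compact subset of $H_{\fa}(e^{T})$. Substituting $t=\log y$ gives
\begin{equation}\label{eq:phi}
\int_{0}^{\infty}y\,\phi'(y)^{2}\dd y=\frac{2}{T},\qquad\int_{0}^{\infty}\phi(y)^{2}\,\frac{\mathrm{d}y}{y}=\frac{2T}{3}.
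\end{equation}

On $F$ we have $f=u(y)$, and differentiation shows that $u'^{2}-\frac{u^{2}}{4y^{2}}=y\phi'^{2}+\phi\phi'$. Therefore
\begin{align}
Q:=\int_{X}\left(|\nabla f|^{2}-\frac14f^{2}\right)\mathrm{d}\mu
&=\int_{0}^{1}\int_{\eta(x)}^{\infty}\left(y\phi'^{2}+\phi\phi'\right)\mathrm{d}y\dd x\nonumber\\
&\leqslant\frac{2}{T}-\frac12\int_{0}^{1}\phi(\eta(x))^{2}\dd x.\label{eq:key}
\end{align}

Since $\fa$ is $\frac{T}{32}$-tight, \eqref{eq:shimizu} shows that some element of $\Gamma_{\fa\fa}$ has bottom row $(c,d)$ with $1\leqslant c\leqslant T/32$. Consider the interval $|x+d/c|\leqslant\frac{1}{2c}$, of length $1/c\leqslant1$. Over it, the isometric circle of this element has height at least $\frac{1}{2c}$. So on this interval
\[
1\geqslant\eta(x)\geqslant\frac{1}{2c}\geqslant\frac{16}{T}\geqslant e^{-T/2},
\]
and consequently $\phi(\eta(x))\geqslant\frac12$. As $\eta$ is $1$-periodic, the last integral in \eqref{eq:key} is at least $\frac{1}{4c}\geqslant\frac{8}{T}$. Thus $Q\leqslant-\frac{2}{T}$, and in particular $f\neq0$. Finally, \eqref{eq:phi} gives
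\[
\int_{X}f^{2}\dd\mu=\int_{0}^{1}\int_{\eta(x)}^{\infty}\phi(y)^{2}\,\frac{\mathrm{d}y}{y}\dd x\leqslant\frac{2T}{3},
\]
so that $Q\leqslant-\frac{3}{T^{2}}\int_{X}f^{2}\dd\mu$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:effective}}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
The hypothesis on $T$ says that $\left(2\Vol(X)/n\right)^{2}\leqslant T/32$. By Lemma \ref{lem:tight}, at least $n/2$ cusps are $\frac{T}{32}$-tight. Select one of them, say $\fa$, discard every cusp $\fb$ for which $H_{\fb}(e^{T})$ meets $H_{\fa}(e^{T})$, including $\fa$ itself, and repeat until no $\frac{T}{32}$-tight cusp remains. By Lemma \ref{lem:overlap}, each step discards at most $1+e^{2T}\leqslant2e^{2T}$ cusps. We therefore select at least $\frac{n}{4}e^{-2T}$ cusps, and their horoballs $H_{\fa}(e^{T})$ are pairwise disjoint. Proposition \ref{prop:test} gives a test function in each of these horoballs, and Lemma \ref{lem:minmax} with $\lambda=\frac14-\frac{3}{T^{2}}$ completes the proof.
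\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g<an$, then $n\geqslant1$ and $2g+n-2<(2a+1)n$. By the Gauss--Bonnet formula, $\Vol(X)=2\pi(2g+n-2)<2\pi(2a+1)n$. Theorem \ref{thm:effective} thus applies with $T=512\pi^{2}(2a+1)^{2}$, and the number of small eigenvalues of $X$ is at least
\[
\frac{n}{4}e^{-2T}\geqslant\frac{e^{-2T}}{4(2a+1)}\,(2g+n-2).
\]
This is the required bound, with $b$ given by \eqref{eq:b}.
\end{proof}

\end{document}
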